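\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage[top=3cm,bottom=3.5cm,left=2.5cm,right=2.5cm]{geometry}

\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\loe{{\mathrm{LE}}}
\def\koz{{\mathrm K}}
\def\fst{{\mathfrak F}}
\def\diam{{\mathrm{diam}\,}}
\def\dist{{\mathrm{dist}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title{On the simple path in the loop decomposition of Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The trace of three dimensional Brownian motion splits into a simple path $\koz$, the scaling limit of the loop erased random walk, and the loops of an independent Brownian soup that touch $\koz$. We give explicit bounds on how close $\koz$ comes to having a loop. Let $\beta$ be the growth exponent. For every $\theta<\frac{\beta-1}{2\beta-1}$, and in particular for every $\theta<\frac14$, almost surely the arc of $\koz$ between any two points $x,y$ has diameter $O(|x-y|^\theta)$. Earlier arguments gave an unspecified $\theta>0$. At the starting point we find the exact exponent: the loop erased walk returns to radius $r$ after reaching radius $R$ with probability of order $(r/R)^2$. The main tool is the log-concavity in $k$ of the weight of $k$ disjoint loop erased walks crossing an annulus.
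\end{abstract}

\section{Introduction}

How close does a path come to having a loop once its loops have been erased? The loop erased random walk (LERW) is self-avoiding by definition, but two strands at a microscopic distance are glued together in the scaling limit. Schramm \cite{Sch} called such near-returns quasi-loops and ruled them out in the plane. In three dimensions, Kozma \cite{K} constructed the scaling limit $\koz$ of the LERW in the unit ball $D$ as a random compact set. Sapozhnikov and Shiraishi \cite[Theorems 1.1 and 1.2]{SS} then proved that, for any subsequential limit $\koz$,
\begin{equation}\label{eq:dec}
\begin{array}{c}
\text{$\koz$ is a simple path from $0$ to $\partial D$, and its union with the loops that it meets}\\
\text{in an independent Brownian loop soup in $D$ of intensity $1$}\\
\text{has the law of the trace of Brownian motion stopped on $\partial D$.}
\end{array}
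\end{equation}

Much has been added to \eqref{eq:dec} since. In the plane, Berestycki and Sauzedde \cite{BS} attached the loops chronologically, and Cai \cite{Cai1} treated other intensities and proved that the decomposition determines the law of the path. Cai, Li and Shiraishi \cite[Theorem 1.1]{CLS} proved this uniqueness in three dimensions. There the Hausdorff dimension of $\koz$ is the growth exponent $\beta$ of the LERW \cite{Shi18,Shi19}. The upper bound $\beta\le\frac53$ is due to Lawler \cite{Law99}, and Cai \cite{Cai2} recently showed that $\beta\ge\frac32$.

This paper concerns the simplicity of the path in \eqref{eq:dec}. From now on the dimension is three. For a simple path $\gamma$, let $\gamma[x,y]$ be its arc between $x$ and $y$, and put
\[
\|\gamma\|_\theta=\sup_{x\ne y\in\gamma}\frac{\diam\gamma[x,y]}{|x-y|^\theta}.
\]
The proof in \cite{SS} shows that $\|\koz\|_\theta<\infty$ for some $\theta>0$, see \cite[Lemma 6.8]{SS}. That $\theta$ comes from a Beurling-type estimate with an unspecified exponent, and we are not aware of an explicit value in later work. Our main result provides one.

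\begin{theorem}\label{thm:main}
Let $0<\theta<\frac{\beta-1}{2\beta-1}$. Any $\theta\in(0,\frac14)$ satisfies this condition. Then the decomposition \eqref{eq:dec} holds with a path $\koz$ such that, for some $c,C\in(0,\infty)$,
\[
\P\left[\|\koz\|_\theta>t\right]\le Ct^{-c},\qquad t\ge1.
\]
The same bound holds for every random simple path from $0$ to $\partial D$, touching $\partial D$ only at its end, that decomposes the Brownian trace in this way.
\end{theorem}

Thus two strands of $\koz$ that are joined by an arc of diameter $\delta$ stay at distance at least $\delta^{4+o(1)}$. The decomposition and its uniqueness are quoted from \cite{SS,CLS}; the bound is the new part.

The theorem comes from an estimate on the lattice. As in \cite{SS}, a path has an $(r,R)$-\emph{quasi-loop} at $v\in\Z^3$ if it visits the ball $B(v,r)$ twice and leaves $B(v,R)$ between the two visits. Let $\gamma_n$ be the LERW from $0$ to the complement of $B(0,n)$.

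\begin{theorem}\label{thm:ql}
For each $\eta>0$ there is $C<\infty$ such that for all $n\ge1$ and $0<\varepsilon\le\delta\le1$,
\[
\P\left[\begin{array}{c}\text{$\gamma_n$ has an $(\varepsilon n,\delta n)$-quasi-loop}\\ \text{at some $v$ with $\delta n\le|v|\le(1-\delta)n$}\end{array}\right]
\le C\left(\frac\varepsilon\delta\right)^{\beta-1-\eta}\delta^{-\beta-\eta}.
\]
\end{theorem}

For fixed $\delta$ the probability is therefore at most $\varepsilon^{1/2-o(1)}$, uniformly in $n$. For quasi-loops at the starting point we can say more: the exponent is exactly $2$. Let $\gamma_\infty$ be the infinite LERW from $0$.

\begin{theorem}\label{thm:return}
There are $c,C,r_0\in(0,\infty)$ such that for all $r\ge r_0$ and $R\ge2r$,
\[
c\left(\frac rR\right)^2\le\P\left[\text{$\gamma_\infty$ visits $B(0,r)$ after leaving $B(0,R)$}\right]\le C\left(\frac rR\right)^2.
\]
\end{theorem}

For the random walk itself this probability is of order $r/R$. So loop erasure removes all but a fraction of order $r/R$ of the returns.

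Theorem~\ref{thm:return} is sharp. We have not determined the optimal exponents in Theorems~\ref{thm:main} and \ref{thm:ql}. Apart from arbitrarily small errors in the exponents, the one step where we expect a loss is inequality \eqref{eq:lc} below.

\begin{conjecture}
Almost surely, $\|\koz\|_\theta<\infty$ for some $\theta>\frac{\beta-1}{2\beta-1}$.
\end{conjecture}

\subsection{Some words about proofs}

A quasi-loop produces four disjoint crossings of an annulus, which we call arms. Let $M_k$ be the total loop erased weight of $k$ disjoint arms between radii $r$ and $R$, with both boundary spheres absorbing. The weight $M_2$ is governed by $\beta$, since a path through a small ball has two arms. The weight $M_3$ can be found without knowing $\beta$. Three arms can be joined into a tripod, and a tripod has only one centre, so averaging over the position of the annulus gives $M_3\le Cr^4/R$. We know of no such argument for $M_4$. We prove instead that
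\begin{equation}\label{eq:lc}
M_2\,M_4\le M_3^2,
\end{equation}
by showing that $\sum_kM_kt^k/k!$ has only real roots.

It remains to compare the LERW with arms that end on absorbing spheres. The obvious difficulty is that arms may reach a sphere very close to each other, so that they cannot be cheaply prolonged. We avoid a separation lemma by letting the prolonged arms merge, as they do in Wilson's algorithm, and then using the monotonicity of wired spanning forests.

Several ideas have precedents. The weights are those of Fomin's identity \cite{F}. The averaging argument is modelled on Lawler's computation of intersection exponents by counting first intersections \cite{L,Law99}. Comparing path weights through the mass of crossing loops is standard, see \cite{Law20}. The real-rootedness is an analogue of the Heilmann--Lieb theorem \cite{HL}, and its proof uses the contraction of stable polynomials of Lieb and Sokal \cite{LS}. The closest earlier work is \cite{Cai2}, where $\beta\ge\frac32$ is deduced from a quadratic inequality for spanning trees, proved with log-concave matroid polynomials. We do not use that inequality.

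\subsection{Structure of the paper}

Section~\ref{sec:def} collects definitions and the results that we quote. In Section~\ref{sec:arms} we prove \eqref{eq:lc} and a monotonicity lemma for arms. Section~\ref{sec:convert} bounds probabilities for the LERW by weights of arms, and Section~\ref{sec:three} contains the three-arm estimate. Theorems~\ref{thm:ql} and \ref{thm:main} are proved in Section~\ref{sec:simple}, and Theorem~\ref{thm:return} in Section~\ref{sec:return}.

\section{Definitions, notation, and known results}\label{sec:def}

\subsection{Loop erased random walk}

Let $B(v,r)=\{x\in\Z^3:|x-v|\le r\}$. We write $B_r$ when the centre $v$ is fixed. Let $X$ be a simple random walk, with law $\P^x$ when started at $x$, and let $\loe$ denote chronological loop erasure. For $X$ started at $0$, $\gamma_\infty=\loe(X[0,\infty))$, and $\gamma_n$ is the loop erasure of $X$ stopped on leaving $B(0,n)$. The expected length of $\gamma_n$ is $n^{\beta+o(1)}$, and $\koz$ is the limit in law of $\frac1n\gamma_n$ in the Hausdorff metric.

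We quote two estimates. The first is \cite[Lemma 7.1 and Remark 7.2]{SS}; for the lower bound see also \cite[Section 3.2]{Shi19}.

\begin{proposition}\label{prop:ball}
Let $\eta>0$. There are $c,C\in(0,\infty)$ such that, for $r\ge1$ and $2r+1<|v|\le n-2r$,
\[
\P[\gamma_n\cap B(v,r)\ne\emptyset]\le C(r/|v|)^{3-\beta-\eta}.
\]
If also $\frac n3\le|v|\le\frac n2$, this probability is at least $c(r/|v|)^{3-\beta+\eta}$.
\end{proposition}

The second is \cite[Lemma 4.6]{K}, as stated in \cite[Lemma 3.2]{SS}. There are $\eta_0>0$ and $C<\infty$ such that, for $\rho>s>1$, the following holds outside an event of probability $Cs/\rho$. Whenever $\loe(X[0,T])$ leaves $B(0,\rho)$, an independent walk from $0$, run until it leaves $B(0,\rho)$, misses the part of $\loe(X[0,T])$ between radii $s$ and $\rho$ with probability at most $(s/\rho)^{\eta_0}$. The Harnack inequality lets us move the starting point within $B(0,s/2)$, and we obtain the following form.

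\begin{lemma}\label{l:hit}
For each $\varepsilon\in(0,1)$ there is $\kappa\in(0,1)$ such that for all large $\rho$ and all $n\in[\rho,\infty]$, with probability at least $1-\varepsilon$,
\[
\min_{y\in B(0,\kappa\rho)}\P^y\left[\text{$X$ hits $\gamma_n$ before leaving $B(0,\rho)$}\right]\ge1-\varepsilon.
\]
\end{lemma}

\subsection{Weights of paths}

Let $\Omega\subset\Z^3$ be finite, and let $G_\Omega$ be the Green function of the walk killed on leaving $\Omega$. An \emph{$\Omega$-walk} is a nearest neighbour path whose vertices, except possibly the end points, lie in $\Omega$. Its \emph{mass} is $6^{-\text{length}}$, and $Z_\Omega(x,y)$ is the total mass of $\Omega$-walks from $x$ to $y$. An \emph{$\Omega$-path} is an $\Omega$-walk that visits no vertex of $\Omega$ twice. A \emph{family} is an ordered tuple of $\Omega$-paths, no two of which share a vertex of $\Omega$.

If $\omega$ is a path, a family or a tree, with $|\omega|$ edges and vertex set $S$, its \emph{weight} is
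\[
w_\Omega(\omega)=6^{-|\omega|}F_\Omega(S),\qquad F_\Omega(S)=\det\big(G_\Omega(x,y)\big)_{x,y\in S\cap\Omega}.
\]
We use the following facts from \cite[Chapter 9]{LL}. The weight of an $\Omega$-path $\xi$ is the total mass of the $\Omega$-walks that give $\xi$ when their loops in $\Omega$ are erased. Also, $\log F_\Omega(S)$ is the random walk loop measure of the loops in $\Omega$ that meet $S$. Hence $F_\Omega(S)$ increases with $\Omega$, and $F_\Omega(S\cup S')=F_\Omega(S)F_{\Omega\setminus S}(S')$.

In particular, suppose that a family is cut into pieces $\omega$, with vertex set $S$, and remaining pieces $\xi=(\xi^1,\dots,\xi^m)$. Then its weight is
\begin{equation}\label{eq:cut}
w_\Omega(\omega)\,w_{\Omega\setminus S}(\xi)\le w_\Omega(\omega)\prod_{j=1}^m w_{\Omega\setminus S}(\xi^j).
\end{equation}
A loop erasure is a subsequence of its walk. So the sum over all $\xi^j$ that visit given sets in a given order is at most the mass of the $(\Omega\setminus S)$-walks that do so.

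We often change the domain far from $S$. Let $S\subset\Omega'\subset\Omega$. Suppose that one of the sets $S$ and $\Omega\setminus\Omega'$ lies in a large ball $B_r$, and the other lies outside $B_{3r/2}$. Then
\begin{equation}\label{eq:loops}
F_\Omega(S)\le C\,F_{\Omega'}(S).
\end{equation}
Indeed, the logarithm of the ratio is at most the measure of the loops meeting both $B_r$ and $B_{3r/2}^c$. This measure equals $\sum_{j\ge1}\frac1j\mathrm{Tr}\,Q^j$, where $Q(x,x')$ is the probability that the walk from $x\in B_r$ leaves $B_{3r/2}$ and then reenters $B_r$ at $x'$. The row sums of $Q$ are at most $1-c$ by transience, and its rows are comparable by the Harnack inequality. Thus $\mathrm{Tr}\,Q^j\le C(1-c)^{j-1}$.

\subsection{Spanning forests}

Identify all vertices outside $\Omega$, and let $\fst_\Omega$ be the uniform spanning tree of the resulting graph, viewed as a set of lattice edges. Inside $\Omega$ it is a forest. Each of its trees has exactly one edge to $\Omega^c$, and we say that the tree is \emph{rooted} at the outer end of that edge. The \emph{branch} of $x$ is the path from $x$ to its root.

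By Wilson's algorithm \cite{Wil}, the probability that given vertices have given branches is the weight $w_\Omega$ of the union of these branches. If $\Omega'\subset\Omega$, the two forests can be coupled so that
\begin{equation}\label{eq:coupling}
\fst_{\Omega'}\subset\fst_\Omega .
\end{equation}
This is a consequence of the theorem of Feder and Mihail \cite{FM}, see \cite[Section 5]{BLPS}.

\subsection{Further notation}

We write $G$ for the Green function of $\Z^3$. We use without comment that $G(x,y)\le C/(1+|x-y|)$, and that the Green function of a ball or a shell of size $r$ is at least $c/r$ between points at distance of order $r$ from its boundary. We also use that a walk started outside $B_R$ hits $B_r$ with probability at most $Cr/R$, and at most $1-c$ if $R\ge\frac32r$. See \cite[Chapters 4 and 6]{LL}. The constants $c,C$ may change from line to line. The radius $r_0$ is a sufficiently large absolute constant.

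\section{Disjoint arms}\label{sec:arms}

Let $V\subset\Omega^c$, and let $u=(u_1,\dots,u_k)$ be vertices of $\Omega^c$ at distance more than $1$ from $V$. Let $W_\Omega(u;V)$ be the total weight of the families whose $i$th path goes from $u_i$ to $V$. By Wilson's algorithm,
\begin{equation}\label{eq:wilson}
W_\Omega(u;V)=6^{-k}\sum_{x_1,\dots,x_k}\P\left[\text{$x_1,\dots,x_k$ lie in $k$ different trees of $\fst_\Omega$, all rooted in $V$}\right],
\end{equation}
where $x_i$ ranges over the neighbours of $u_i$ in $\Omega$.

If $U$ and $V$ are at distance more than $1$ and $\Omega=\Z^3\setminus(U\cup V)$ is finite, put
\[
M_k(U,V)=\sum_{u\in U^k}W_\Omega(u;V),\qquad M_0(U,V)=1.
\]
Reversing the paths shows that $M_k(U,V)=M_k(V,U)$. We abbreviate $M_k(r,R)=M_k(B_r,B_R^c)$.

\subsection{Log-concavity}

\begin{proposition}\label{prop:lc}
The polynomial $\sum_kM_k(U,V)t^k/k!$ has only real roots. In particular, for all $k\ge1$,
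\[
M_{k-1}(U,V)\,M_{k+1}(U,V)\le M_k(U,V)^2.
\]
\end{proposition}

\begin{proof}
A polynomial is \emph{stable} if it does not vanish when all its variables have positive imaginary part. Differentiating a stable polynomial, or setting one of its variables to a real value, gives a polynomial that is stable or identically zero \cite[Lemma 2.4]{Wag}.

Let $E$ be the set of lattice edges with at least one end in $\Omega$. Let $L(x)$ be the Laplacian on $\Omega$ with conductances $(x_e)_{e\in E}$ and zero boundary values. The matrix-tree theorem says that, for $z:\Omega\to\mathbb C$,
\[
\det\big(L(x)+\mathrm{diag}(z)\big)=\sum_\Phi\,\prod_{e\in\Phi}x_e\,\prod_{T}z(T).
\]
Here $\Phi\subset E$ ranges over the forests of the graph in which $\Omega^c$ is one vertex, $T$ ranges over the \emph{free} components of $\Phi$, meaning those without that vertex, and $z(T)=\sum_{y\in T}z(y)$.

Let $a(y)$ and $b(y)$ be the numbers of edges from $y\in\Omega$ to $U$ and to $V$. The polynomials
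\[
P(x)=\det\big(L(x)+\mathrm{diag}(a)\big),\qquad Q(x,t)=\det\big(L(x)+t\,\mathrm{diag}(b)\big)
\]
are stable, because the imaginary parts of the matrices are positive definite. The map $x_e\mapsto-1/x_e$ preserves the upper half plane. Hence the polynomial
\[
\Big(\prod_{e\in E}x_e\Big)\,P\big((-1/x_e)_{e\in E}\big)\,Q(x,t)
\]
is stable. Differentiate it once in each $x_e$ and set $x=0$. This selects the terms in which $P$ and $Q$ contribute the same forest. A forest with $k$ free components has $|\Omega|-k$ edges, so up to sign the result is
\[
f(t)=\sum_\Phi\prod_T\big(-t\,a(T)\,b(T)\big).
\]
The constant term of $f$ is the number $N_\Omega>0$ of spanning trees. So $f$ is a real stable polynomial in one variable, and its roots are real.

It remains to identify $f$. Order the $k$ free components of $\Phi$, and in each choose an edge to $U$ and an edge to $V$. Joining the two edges inside their component gives a family $\omega$ of $k$ paths from $U$ to $V$. Let $S$ be its set of vertices in $\Omega$. The forests that give $\omega$ correspond to the spanning trees of the graph in which $(\Omega\setminus S)^c$ is one vertex. By Jacobi's formula for complementary minors, their number is
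\[
N_{\Omega\setminus S}=N_\Omega\,6^{-|S|}F_\Omega(S)=N_\Omega\,6^kw_\Omega(\omega),
\]
since $|\omega|=|S|+k$. Thus $f(t)=N_\Omega\sum_kM_k(U,V)(-6t)^k/k!$. The last assertion of the proposition follows from Newton's inequalities.
\end{proof}

\subsection{Moving the target}

The next lemma takes the place of a separation lemma. Note that its second part does not require the continuations of the arms to avoid each other.

\begin{lemma}\label{l:move}
Let $V\subset\Omega^c$ and $V\subset V'\subset V\cup\Omega$, and put $\Omega'=\Omega\setminus V'$. Let $u_1,\dots,u_k\in\Omega^c$ be at distance more than $1$ from $V'$. Then $W_\Omega(u;V)\le W_{\Omega'}(u;V')$. Moreover,
\begin{equation}\label{eq:move}
\sum_\omega w_\Omega(\omega)\prod_{i=1}^kh_i\le W_{\Omega'}(u;V').
\end{equation}
Here $\omega$ ranges over the families whose $i$th path starts at $u_i$ and stops at its first visit to $V'$, at a tip $s_i\in\Omega$. With $S$ the vertex set of $\omega$, the factor $h_i$ is the probability that the walk from $s_i$ is in $V$ at the first positive time when it is outside $\Omega\setminus S$.
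\end{lemma}

\begin{proof}
Fix neighbours $x_i\in\Omega$ of the $u_i$. Let $\mathcal E$ be the event that the trees of $\fst_\Omega$ containing $x_1,\dots,x_k$ are rooted in $V$, and that no two of the $x_i$ are joined by a path of $\fst_\Omega$ inside $\Omega'$.

Use the coupling \eqref{eq:coupling}. On $\mathcal E$, the $x_i$ lie in different trees of $\fst_{\Omega'}$. The root of such a tree lies in $\Omega\cap V'$, or else it is also the root of $x_i$ in $\fst_\Omega$ and lies in $V$. In both cases it is in $V'$. By \eqref{eq:wilson},
\[
6^{-k}\sum_{x_1,\dots,x_k}\P[\mathcal E]\le W_{\Omega'}(u;V').
\]
The event in \eqref{eq:wilson} is contained in $\mathcal E$, which gives the first assertion.

Now fix $\omega$, and let $x_i$ be the second vertex of $\omega^i$. Consider the event that, for each $i$, the branch of $x_i$ follows $\omega^i$ to $s_i$, then avoids $S$, and ends in $V$. These events are disjoint for different $\omega$ with the same first steps, and each is contained in $\mathcal E$.

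To compute the probability of such an event, add the continuations one at a time. The $i$th one runs from $s_i$ through $\Omega\setminus S$ until it meets $V$ or an earlier continuation. The total weight of its possible choices is the probability that the walk from $s_i$ does the same, and this is at least $h_i$. So the event has probability at least $6^kw_\Omega(\omega)\prod_ih_i$. Summing over $\omega$ proves \eqref{eq:move}.
\end{proof}

\section{From loop erased walks to arms}\label{sec:convert}

In this section all balls are centred at a fixed vertex $v$.

\begin{proposition}\label{prop:convert}
Let $r\ge r_0$ and $R\ge200r$, let $\Omega\supset B_{2R}$ be finite, and write $M_k=M_k(4r,R/8)$.

(i) Let $a,b\in\Omega^c$ be distinct with $Z_\Omega(a,b)>0$, and let $\gamma$ be a random $\Omega$-path from $a$ to $b$ with law $w_\Omega/Z_\Omega(a,b)$. Then
\begin{align}
\P[\text{$\gamma$ visits $B_r$}]&\le C(rR)^{-1}M_2,\label{eq:two}\\
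\P[\text{$\gamma$ has an $(r,R)$-quasi-loop at $v$}]&\le C(rR)^{-2}M_4.\label{eq:four}
\end{align}

(ii) Let $\gamma$ be the loop erasure of a walk from $v$ stopped on leaving $\Omega$. Then
\begin{equation}\label{eq:three}
\P[\text{$\gamma$ visits $B_r$ after leaving $B_R$}]\le Cr^{-2}R^{-1}M_3.
\end{equation}
\end{proposition}

\begin{proof}
We prove \eqref{eq:four} and then list the changes for the other two bounds. Let $\mathcal W$ be the total weight of the paths from $a$ to $b$ with a quasi-loop.

\smallskip
\emph{Step 1: marking a crossing.} Call a self-avoiding path $\chi$ a \emph{crossing} if it starts at a vertex $\chi^-\in B_{R/2}$, ends at a vertex $\chi^+\notin B_R$, and has all other vertices in $B_R\setminus B_{R/2}$. A path with a quasi-loop contains a crossing between two visits to $B_r$. Put $\Omega_\chi=\Omega\setminus\chi$. By a union bound and \eqref{eq:cut},
\[
\mathcal W\le\sum_\chi w_\Omega(\chi)\,\mathcal W_\chi.
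\]
Here $\mathcal W_\chi$ is the $w_{\Omega_\chi}$-weight of the families of two paths, from $a$ to $\chi^-$ and from $\chi^+$ to $b$, that both visit $B_r$.

\smallskip
\emph{Step 2: making the inner ball absorbing.} Follow these two paths from their four ends $u=(a,\chi^-,\chi^+,b)$ until the first visits to $B_{4r}$. This gives a family $\omega$ with tips $s_1,\dots,s_4$ and vertex set $S$. Two pieces remain, from $s_1$ to $s_2$ and from $s_3$ to $s_4$, and each visits $B_r$.

Let $h_i$ be the probability that the walk from $s_i$ reaches $B_{2r}$ through $\Omega_\chi\setminus S$. Split a walk from $s_1$ to $s_2$ that visits $B_r$ at its first and last visits $y,y'$ to $B_{2r}$. Given $y$ and $y'$, the mass of the middle part is at most $\max_{z\in B_r}G(z,y')\le C/r$. So these walks have mass at most $Ch_1h_2/r$, and likewise for $s_3,s_4$.

Since $S$ lies outside $B_{3r}$, \eqref{eq:loops} allows us to remove $B_{2r}$ from the domain. By \eqref{eq:cut}, and by \eqref{eq:move} with $V=B_{2r}$ and $V'=B_{4r}$,
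\[
\mathcal W_\chi\le\frac C{r^2}\sum_\omega w_{\Omega_\chi\setminus B_{2r}}(\omega)\prod_{i=1}^4h_i\le\frac C{r^2}\,W_{\Omega_\chi\setminus B_{4r}}(u;B_{4r}).
\]
Put $\Omega^\circ=\Omega\setminus B_{4r}$. By \eqref{eq:loops}, $w_\Omega(\chi)\le Cw_{\Omega^\circ}(\chi)$. Gluing $\chi$ back to its two arms, we get
\begin{equation}\label{eq:inner}
\mathcal W\le Cr^{-2}\,\mathcal W^\circ.
\end{equation}
Here $\mathcal W^\circ$ is the $w_{\Omega^\circ}$-weight of the families of three paths: one from $B_{4r}$ to $a$, one from $B_{4r}$ to $b$, and one from $B_{4r}$ to $B_{4r}$ with a marked crossing.

\smallskip
\emph{Step 3: making the outer sphere absorbing.} Follow these three paths from their four ends in $B_{4r}$ until they first leave $B_{R/8}$. Call the resulting family, tips and vertex set again $\omega$, $s_i$ and $S$. Three pieces remain: from $s_1$ to $a$, from $s_4$ to $b$, and from $s_2$ to $s_3$ with a marked crossing. Now let $h_i$ be the probability that the walk from $s_i$ leaves $B_{R/4}$ before hitting $S\cup B_{4r}$ at a positive time.

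A walk makes at least as many passages from $B_{R/2}$ to $B_R^c$ as its loop erasure has crossings. Split a walk from $s_2$ to $s_3$ at its first and last vertices $y,y'$ outside $B_{R/4}$. Let $\tau_j$ be the time at which $X$ completes its $j$th passage. Counted with their numbers of passages, the middle parts have mass at most
\[
\sum_{j\ge1}\E^y\left[\mathbf 1_{\{\tau_j<\infty\}}\,G(X(\tau_j),y')\right]\le\frac CR\sum_{j\ge1}(1-c)^{j-1}\le\frac CR.
\]
So the marked piece contributes at most $Ch_2h_3/R$.

Let $g(a)$ be the mass of the $\Omega$-walks from $a$ stopped at their first visit to $B_R$. For $y\in B_{R/2}$ we have $Z_\Omega(a,y)\le Cg(a)/R$. Hence the piece from $s_1$ to $a$ contributes at most $Ch_1g(a)/R$, and similarly for $b$. On the other hand, $G_\Omega\ge c/R$ on $B_R\times B_R$. Splitting at the first and last visits to $B_R$ gives $Z_\Omega(a,b)\ge c\,g(a)g(b)/R$. So these two pieces together contribute at most $Ch_1h_4Z_\Omega(a,b)/R$.

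Since $S\subset B_{R/8+1}$, \eqref{eq:loops} allows us to replace $\Omega^\circ$ by $B_{R/4}\setminus B_{4r}$. By \eqref{eq:move} with $V=B_{R/4}^c$ and $V'=B_{R/8}^c$, summed over the starting points in $B_{4r}$,
\[
\mathcal W^\circ\le\frac{CZ_\Omega(a,b)}{R^2}\sum_\omega w_{B_{R/4}\setminus B_{4r}}(\omega)\prod_{i=1}^4h_i\le\frac{CZ_\Omega(a,b)}{R^2}\,M_4.
\]
Together with \eqref{eq:inner}, this proves \eqref{eq:four}.

\smallskip
For \eqref{eq:two}, no crossing is marked and $u=(a,b)$. Step 2 has one remaining piece and gives the factor $C/r$. Step 3 has only the pieces ending at $a$ and $b$, and gives the factor $CZ_\Omega(a,b)/R$.

For \eqref{eq:three}, the law of $\gamma$ is $w_\Omega$. Mark a crossing before the return, let $b$ be the end point of $\gamma$, and take $u=(\chi^-,\chi^+,b)$. In Step 2, one remaining piece goes from $s_1$ to $v$. Splitting at the first visit to $B_{2r}$ bounds its mass by $Ch_1/r$. The other piece joins $s_2$ to $s_3$ through $B_r$, as before. In Step 3 the marked piece gives the factor $C/R$ as before. The piece ending at $b$, summed over $b$, has mass at most its factor $h_i$.
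\end{proof}

\section{Three-arm estimate}\label{sec:three}

\begin{proposition}\label{prop:three}
For all $r\ge r_0$ and $R\ge4r$, $M_3(r,R)\le Cr^4/R$.
\end{proposition}

\begin{proof}
We bound $M_3(r,2R)$ for $r_0\le r\le R/2$. Put $\Delta=B(0,R)$, and let $m(r)$ be the average of $M_3(\Delta^c,B(v,r))$ over $v\in B(0,R/4)$. By the first part of Lemma~\ref{l:move},
\[
M_3(r,2R)\le m(r).
\]
The weight $M_1(\Delta^c,B(v,r))$ is the capacity of $B(v,r)$ relative to $\Delta$, which is at most $Cr$. By \eqref{eq:cut}, $M_3\le M_1^3$, so
\begin{equation}\label{eq:crude}
m(r)\le Cr^3,\qquad r\le R/2.
\end{equation}

A \emph{tripod} with centre $x\in\Delta$ is an ordered triple of $\Delta$-paths from $\Delta^c$ to $x$ that share no vertex of $\Delta$ other than $x$. Let $\sigma(x)$ be the total $w_\Delta$-weight of these tripods.

\begin{claim}\label{cl:sum}
$\sum_{x\in B(0,R/2)}\sigma(x)\le CR^2$.
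\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:sum}]
The first two legs form a $\Delta$-path $\xi$ from $\Delta^c$ to $\Delta^c$ that visits $B(0,R/2)$. Given $\xi$, the third leg is a $(\Delta\setminus\xi)$-path from $\Delta^c$ to $\xi\cap B(0,R/2)$. In each case, split the corresponding walks at their first visit to $B(0,R/2)$. This bounds the total weight of each of the two choices by $M_1(\Delta^c,B(0,R/2))\le CR$.
\end{proof}

Let $A\ge8$ be a constant to be chosen, and assume that $r\le R/(8A)$. Fix $v\in B(0,R/4)$ as the centre of the balls $B_\rho$. Call a path from $\Delta^c$ to $B_r$ \emph{local} if it stays in $B_{Ar}$ after its first visit to $B_{2r}$. The constants in the next two claims do not depend on $A$.

\begin{claim}\label{cl:far}
The families with a path that is not local contribute at most $C_1A^{-1}M_3(\Delta^c,B_{4r})$ to $M_3(\Delta^c,B_r)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:far}]
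Stop the three paths at their first visits to $B_{4r}$, obtaining $\omega$ with tips $s_i$ and vertex set $S$. Let $h_i$ be the probability that the walk from $s_i$ reaches $B_{2r}$ through $\Delta\setminus S$. The $i$th remaining piece contributes at most $h_i$. If the path is not local, the walk must afterwards leave $B_{Ar}$ and return to $B_r$, so the contribution is at most $Ch_i/A$. By \eqref{eq:loops}, $w_{\Delta\setminus B_r}(\omega)\le Cw_{\Delta\setminus B_{2r}}(\omega)$. Now apply \eqref{eq:move} with $V=B_{2r}$ and $V'=B_{4r}$.
\end{proof}

\begin{claim}\label{cl:local}
The families of three local paths contribute at most $Cr\sum_{x\in B_{2Ar}}\sigma(x)$ to $M_3(\Delta^c,B_r)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:local}]
This time stop the paths at their first visits to $B_{2r}$, and use the notation $\omega,s_i,S$ again. Put $\Lambda=B_{2Ar}\setminus S$, so that $\Lambda\supset B_{3r/2}$. Let $h_i$ be the probability that the walk from $s_i$ reaches $B_r$ through $\Lambda$. The remaining pieces lie in $B_{Ar}$. By \eqref{eq:loops} and \eqref{eq:cut}, the contribution in the claim is at most
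\begin{equation}\label{eq:localup}
C\sum_\omega w_{\Delta\setminus B_r}(\omega)\,h_1h_2h_3 .
\end{equation}

We now join the three tips. For a path $\zeta$, let
\[
\varphi(\zeta)=\min_{y\in B_r}\P^y\left[\text{$X$ hits $\zeta$ before leaving $B_{3r/2}$}\right].
\]
We first show that
\begin{equation}\label{eq:phi}
\sum_\zeta w_\Lambda(\zeta)\,\varphi(\zeta)^2\ge\frac{c\,h_1}r,
\end{equation}
where $\zeta$ ranges over the $\Lambda$-paths from $v$ to $s_1$.

Let $\pi$ be the initial part of $\zeta$ until it leaves $B_{r/2}$, and let $s$ be the tip of $\pi$. Let $e(\pi)$ be the probability that the walk from $s$ leaves $B_{3r/4}$ without returning to $\pi$. The paths $\zeta$ starting with $\pi$ have total weight $w_\Lambda(\pi)Z_{\Lambda\setminus\pi}(s,s_1)$. Split a walk from $s$ to $s_1$ at its first exit from $B_{3r/4}$ and its last visit to $B_r$. The Green function of the shell $B_{3r/2}\setminus B_{r/2+1}$ between these two points is at least $c/r$. Hence
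\[
Z_{\Lambda\setminus\pi}(s,s_1)\ge c\,e(\pi)\,h_1/r.
\]
The LERW from $v$ in $B_r$ starts with $\pi$ with probability at most $w_{B_r}(\pi)e(\pi)\le w_\Lambda(\pi)e(\pi)$. Also $\varphi(\zeta)\ge\varphi(\pi)$. So \eqref{eq:phi} follows once we know that, for this LERW, $\varphi(\pi)\ge c$ with probability at least $\frac12$.

To see this, choose a constant $\lambda\in(0,\frac14)$ so small that the walk from $v$ returns to $B_{\lambda r}$ after leaving $B_{r/2}$ with probability at most $\frac14$. If it does not return, the part of the LERW in $B_{\lambda r}$ belongs to $\pi$. Apply Lemma~\ref{l:hit} with $\varepsilon=\frac14$ and $\rho=\lambda r$. A walk from any point of $B_r$ reaches $B_{\kappa\rho}$ before leaving $B_{3r/2}$ with probability at least $c$. This proves \eqref{eq:phi}.

Given $\omega$ and $\zeta$, add a path through $\Lambda$ from $s_2$ to $\zeta\cap\Lambda$. Then add a path through $\Lambda$ from $s_3$ to the union of these two paths in $\Lambda$. The total weights of these choices are hitting probabilities, and they are at least $h_2\varphi(\zeta)$ and $h_3\varphi(\zeta)$. The result is a tree, from which $\omega$, $\zeta$ and the two added paths can be recovered. Since $F$ increases with the domain, \eqref{eq:phi} shows that the trees so obtained have total $w_\Delta$-weight at least
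\[
\frac cr\sum_\omega w_{\Delta\setminus B_r}(\omega)\,h_1h_2h_3 .
\]
Each tree consists of a tripod with centre in $B_{2Ar}$ and a path, possibly trivial, from $v$ to this tripod. Given the tripod, such paths have total weight at most $1$. So the last display is at most $\sum_{x\in B_{2Ar}}\sigma(x)$. Comparing with \eqref{eq:localup} proves the claim.
\end{proof}

Average Claims~\ref{cl:far} and \ref{cl:local} over $v$. Every ball $B(v,2Ar)$ lies in $B(0,R/2)$, and each $x$ belongs to a fraction at most $C(Ar/R)^3$ of them. By Claim~\ref{cl:sum},
\[
m(r)\le C_1A^{-1}m(4r)+CA^3r^4/R,\qquad r_0\le r\le R/(8A).
\]
Fix $A\ge2\cdot4^4C_1$, and put $f(r)=m(r)R/r^4$. Then $f(r)\le\frac12f(4r)+C$ in this range. By \eqref{eq:crude}, $f(r)\le C$ for $R/(8A)<r\le R/2$. Hence $f$ is bounded by an absolute constant.
\end{proof}

\section{Quantitative simplicity}\label{sec:simple}

\subsection{Quasi-loops}

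\begin{proposition}\label{prop:ql}
For each $\eta>0$ there is $C<\infty$ such that the following holds for all $1\le r\le R$. If $\Omega\supset B(v,2R)$, and $a,b,\gamma$ are as in Proposition~\ref{prop:convert}(i), then
\[
\P[\text{$\gamma$ has an $(r,R)$-quasi-loop at $v$}]\le C(r/R)^{2+\beta-\eta}.
\]
\end{proposition}

\begin{proof}
By monotonicity in $r$ and $R$, and by enlarging $C$, we may assume that $r\ge r_0$, that $R\ge200r$, and that $R$ is an integer. Write $M_k=M_k(4r,R/8)$.

We first bound $M_2$ from below. Take $n=8R$ and $v_0=(3R,0,0)$. Given its end point, $\gamma_n$ is a path as in Proposition~\ref{prop:convert}(i), in the domain $B(0,n)\setminus\{0\}$, which contains $B(v_0,2R)$. By \eqref{eq:two} and Proposition~\ref{prop:ball},
\[
M_2\ge c\,rR\;\P[\gamma_n\cap B(v_0,r)\ne\emptyset]\ge c\,r^2(r/R)^{2-\beta+\eta}.
\]
Propositions~\ref{prop:lc} and \ref{prop:three} now give
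\[
M_4\le\frac{M_3^2}{M_2}\le C\,r^4(r/R)^{\beta-\eta}.
\]
Insert this in \eqref{eq:four}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ql}]
A self-avoiding path cannot visit a single vertex twice, so we may assume that $\varepsilon n\ge1$. Enlarging $C$, we may also assume that $\varepsilon\le\delta/1000$. Put $r=2\varepsilon n$ and $R=\delta n/16$. On the event in the theorem, $\gamma_n$ has an $(r,R)$-quasi-loop at some $v\in\lfloor\varepsilon n\rfloor\Z^3$ with $8R\le|v|\le n-8R$.

Fix such a $v$. Condition on $\gamma_n$ visiting $B(v,3R)$, on its part up to the first visit, and on its part from the last visit on. If the two visits coincide, there is no quasi-loop at $v$. Otherwise, by \eqref{eq:cut}, the middle part is a path as in Proposition~\ref{prop:convert}(i), in a domain containing $B(v,2R)$. Any $(r,R)$-quasi-loop at $v$ belongs to this part. By Propositions~\ref{prop:ql} and \ref{prop:ball},
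\[
\P[\text{$\gamma_n$ has an $(r,R)$-quasi-loop at $v$}]\le C\left(\frac rR\right)^{2+\beta-\eta}\left(\frac R{|v|}\right)^{3-\beta-\eta}.
\]
The sum of $|v|^{-(3-\beta-\eta)}$ over these $v$ is at most $Cn^{\beta+\eta}r^{-3}$. So the total is at most $C(r/R)^{\beta-1-\eta}(n/R)^{\beta+\eta}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $\theta<\frac{\beta-1}{2\beta-1}$. Choose $\eta>0$ so small that $1+\eta<1/\theta$ and
\[
c_1:=\frac{\beta-1-\eta}\theta-(1+\eta)(2\beta-1)>0.
\]
For $\delta>0$, let $\mathcal B(\delta)$ be the event that $\gamma_n$ contains vertices $x,y$, in this order, with
\[
|x-y|\le\delta^{1/\theta}n\qquad\text{and}\qquad\diam\gamma_n[x,y]\ge\delta n.
\]
We show that, uniformly in $n$,
\begin{equation}\label{eq:bad}
\P[\mathcal B(\delta)]\le C\delta^{c}.
\end{equation}
Put $\ell=\delta^{1+\eta}$. We may assume that $\ell\le\delta/8$. We may also assume that $\delta^{1/\theta}n\ge1$, since otherwise the event is empty. There are three cases.

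Suppose that $|x|<\ell n$. Then the underlying walk returns to $B(0,2\ell n)$ after leaving $B(0,\delta n/4)$. This has probability at most $C\delta^\eta$.

Suppose that $|x|>(1-\ell)n$. Then, after first leaving $B(0,(1-\ell)n)$, the walk moves a distance $\delta n/2$ before it leaves $B(0,n)$. At each dyadic scale between $\ell n$ and $\delta n$ it leaves $B(0,n)$ with probability bounded below. So this case has probability at most $C\delta^{c\eta}$.

In the remaining case, $\gamma_n$ has a $(\delta^{1/\theta}n,\ell n)$-quasi-loop at $x$, and $\ell n\le|x|\le(1-\ell)n$. By Theorem~\ref{thm:ql}, this has probability at most $C\delta^{c_1}$. This proves \eqref{eq:bad}.

Let $H_n$ be the smallest constant such that $\diam\gamma_n[x,y]/n\le H_n(|x-y|/n)^\theta$ for all vertices $x,y$ of $\gamma_n$. If none of the events $\mathcal B(2^{-j})$ with $j\ge j_0$ occurs, then $H_n\le4\cdot2^{j_0}$. Hence $\P[H_n>t]\le Ct^{-c}$, uniformly in $n$.

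By Skorokhod's representation theorem, we may assume that $\frac1n\gamma_n\to\koz$ almost surely. By Fatou's lemma, $H=\liminf_nH_n$ satisfies the same tail bound. Given $x,y\in\koz$, choose vertices $x_n,y_n$ of $\gamma_n$ with $x_n/n\to x$ and $y_n/n\to y$. Along a subsequence, $H_n\to H$ and the arcs $\frac1n\gamma_n[x_n,y_n]$ converge. Their limit is a connected subset of $\koz$ that contains $x$ and $y$ and has diameter at most $H|x-y|^\theta$. Since $\koz$ is a simple path, this subset contains $\koz[x,y]$. Thus $\|\koz\|_\theta\le H$.

By \eqref{eq:dec}, $\koz$ decomposes the Brownian trace. By \cite[Theorem 1.1]{CLS}, every path as in the last sentence of the theorem has the law of $\koz$. Finally, $\beta\ge\frac32$ \cite{Cai2} gives $\frac{\beta-1}{2\beta-1}\ge\frac14$. \qed

\begin{remark}
The range $\theta<\frac14$ does not depend on \cite{Cai2}. Proposition~\ref{prop:lc} also gives $(M_4/M_3)^2\le M_3/M_1$, and $M_1\ge cr$. So Proposition~\ref{prop:ql} holds with the exponent $\frac72$, and the same proof allows every $\theta<\frac1{2\beta+1}$. The larger of $\frac1{2\beta+1}$ and $\frac{\beta-1}{2\beta-1}$ is at least $\frac14$ for every $\beta>1$.
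\end{remark}

\section{Returns to the starting point}\label{sec:return}

Let $p(r,R)$ be the probability in Theorem~\ref{thm:return}. It increases with $r$ and decreases with $R$. So we may assume that $r$ and $R/r$ are large and that $R$ is an integer.

\subsection{Proof of Theorem~\ref{thm:return}: upper bound}

By \eqref{eq:three} and Proposition~\ref{prop:three}, for $n\ge2R$ the path $\gamma_n$ visits $B(0,r)$ after leaving $B(0,R)$ with probability at most $C(r/R)^2$. By transience, each initial segment of $\gamma_\infty$ is an initial segment of $\gamma_n$ for all large $n$. Fatou's lemma gives $p(r,R)\le C(r/R)^2$. \qed

\subsection{Proof of Theorem~\ref{thm:return}: lower bound}

We bound $p(2r,R)$ from below by counting vertices whose branch in the spanning tree makes a return. Generate the wired spanning forest of $\Z^3$ by Wilson's algorithm rooted at infinity \cite[Theorem 5.1]{BLPS}. Start with the branch $\gamma=\loe(X^1)$ of $0$. The branch of any vertex $v$ has the law of $v+\gamma_\infty$. Given $\gamma$, put
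\[
\psi(y)=\P^y\left[\text{$X$ hits $\gamma$, and first does so in $B(0,2R)$}\right].
\]

Let $z=(-R,0,0)$, and let $X^2$ be an independent walk from $z$. Consider the event that all of the following hold.
\begin{itemize}\itemsep0pt
\item Until they leave $B(0,16R)$, the first coordinate of $X^1$ exceeds $-R/4$ and that of $X^2$ is below $-3R/4$.
\item Neither walk returns to $B(0,8R)$ after leaving $B(0,16R)$.
\item $X^1$ does not return to $B(0,2R)$ after leaving $B(0,4R)$.
\end{itemize}
By the invariance principle and transience, this event has probability at least some $c_0>0$.

Apply Lemma~\ref{l:hit} with $\varepsilon=c_0/6$, once with $\rho=2R$ and once with $\rho=LR$, where $L=1/\kappa$. A walk from $B(z,R/4)$ reaches $B(0,2\kappa R)$ before leaving $B(0,2R)$ with probability bounded below. So, outside an event of probability $c_0/2$, we have $\psi\ge c_2$ on $B(z,R/4)$ for a constant $c_2>0$, and $X^2$ hits $\gamma$ before leaving $B(0,LR)$.

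Let $\mathcal G$ be the event that $\psi\ge c_2$ on $B(z,R/4)$ and that $\gamma$ does not visit $B(0,2R)$ after leaving $B(0,4R)$. With probability at least $c_0/2$, the event $\mathcal G$ occurs and $X^2$ first comes within distance $r$ of $\gamma$ at a point of $B(0,LR)\setminus B(0,7R)$. Put
\[
N=\{v\in B(0,2LR)\setminus B(0,6R):\dist(v,\gamma)\le2r\}.
\]
The ball of radius $r/2$ around that point lies in $N\setminus\gamma$, and the walk takes an expected time at least $cr^2$ to leave it. Therefore
\begin{equation}\label{eq:time}
\E\Big[\mathbf 1_{\mathcal G}\sum_{v\in N}G_{\Z^3\setminus\gamma}(z,v)\Big]\ge cr^2.
\end{equation}
On $\mathcal G$, for $v\in N\setminus\gamma$,
\begin{equation}\label{eq:psi}
\psi(v)\ge c_2\,\P^v\left[\text{$X$ hits $B(z,R/4)$ before $\gamma$}\right]\ge cR\,G_{\Z^3\setminus\gamma}(v,z).
\end{equation}

Suppose that $\mathcal G$ occurs, and that the walk from $v\in N$ in Wilson's algorithm first hits $\gamma$ in $B(0,2R)$. Then the branch of $v$ leaves $B(v,R)$ and goes on to follow $\gamma$. The points of $\gamma$ within distance $2r$ of $v$ lie outside $B(0,4R)$, so they come after all points of $\gamma$ in $B(0,2R)$. Hence the branch of $v$ returns to $B(v,2r)$. Summing over $v\in B(0,2LR)$ and using \eqref{eq:time} and \eqref{eq:psi},
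\[
CR^3\,p(2r,R)\ge\E\Big[\mathbf 1_{\mathcal G}\sum_{v\in N}\psi(v)\Big]\ge cRr^2.
\]
Thus $p(2r,R)\ge c(r/R)^2$. \qed

\end{document}
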